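\documentclass{amsart}
\usepackage{amssymb,amsmath,a4wide}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Dom}{\mathcal{O}}
\newcommand{\h}{{\rm H}}
\newcommand{\hp}{\mathbb{P}}
\newcommand{\hq}{\mathbb{Q}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
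\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[LDP for the primitive equations with rough noise]{Large deviations for the stochastic 3D primitive equations with rough transport noise: the sharp H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the small-noise large deviation principle, in the energy space, for all weak solutions of the three-dimensional primitive equations with It\^o or Stratonovich transport noise and turbulent pressure. The noise may depend on the depth. It is bounded, tangent to the boundary and of bounded divergence, and its horizontal components are $\gamma$-H\"older continuous in the vertical variable. For initial velocities in $L^q$, $4\le q<\infty$, the principle holds if $\gamma\ge 2/q$, and it can fail for every $\gamma<2/q$. For initial velocities in $H^1$ or $L^\infty$, every $\gamma>0$ is admissible.
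\end{abstract}

\maketitle

\section{Introduction}

The primitive equations describe the large-scale motion of the ocean and the atmosphere in hydrostatic balance. This paper concerns the large deviation principle (LDP) for their perturbation by a small transport noise. On $\Dom=\Tor^2\times(-h,0)$, with vertical variable $z$, we consider
\begin{equation}\label{eq:PE}
\left\{\begin{aligned}
&\dd v-\Delta v\dd t=[-\nabla_\h P-(u\cdot\nabla)v]\dd t+\sqrt\eps\,\textstyle\sum_{n\ge1}[(\phi_n\cdot\nabla)v-\nabla_\h\widetilde P_n]\circ\dd\beta^n_t,\\
&\dd\theta-\Delta\theta\dd t=-(u\cdot\nabla)\theta\dd t+\sqrt\eps\,\textstyle\sum_{n\ge1}(\psi_n\cdot\nabla)\theta\circ\dd\beta^n_t,\\
&u=(v,w),\quad\dv u=0,\quad\partial_zP+\theta=0,\quad\partial_z\widetilde P_n=0,\\
&v(0)=v_0,\quad\theta(0)=\theta_0,
\end{aligned}\right.
\end{equation}
and the same system with It\^o integrals. Here $v$ and $w$ are the horizontal and vertical velocity, $\theta$ is the temperature, $P$ is the pressure, the $\widetilde P_n$ are the turbulent pressures, and the $\beta^n$ are independent Brownian motions. For a given $\alpha\in\R$, the boundary conditions are
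\begin{equation}\label{eq:BC}
\partial_zv=0,\ w=0\ \text{ at }z\in\{-h,0\},\qquad\partial_z\theta=0\ \text{ at }z=-h,\qquad\partial_z\theta+\alpha\theta=0\ \text{ at }z=0 .
\end{equation}
Without noise, weak solutions were constructed by Lions, Temam and Wang \cite{LTW}, and global strong solutions by Cao and Titi \cite{CT}. Global well-posedness with transport noise and turbulent pressure is due to Agresti, Hieber, Hussein and Saal \cite{AHHS}.

\subsection{Motivation and LDP}
An LDP gives the exponential order, as $\eps\downarrow0$, of the probability that the flow follows an atypical path. The expected rate is the cost of steering the flow along that path. Replacing $\sqrt\eps\dd\beta^n_t$ in \eqref{eq:PE} by $\varphi_n\dd t$, with a control $\varphi\in L^2(0,T;\ell^2)$, one obtains the \emph{skeleton equation}, and one sets
\begin{equation}\label{eq:rate}
I(X)=\inf\Big\{\tfrac12\|\varphi\|_{L^2(0,T;\ell^2)}^2:\ X=(v,\theta)\text{ is a weak solution of the skeleton equation}\Big\},
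\end{equation}
with $\inf\varnothing=\infty$.

Agresti and Theewis \cite[Th.\ 1.1]{AT} proved the LDP for \eqref{eq:PE} with $(v_0,\theta_0)\in H^1\times L^2$. They assume that the noise has H\"older continuous first derivatives and that $\phi_n^1,\phi_n^2$ do not depend on $z$. Turbulent velocity fields, such as those of Kraichnan's model \cite{K}, are three-dimensional and only H\"older continuous. We determine how much regularity the LDP needs. Throughout, the vertical mean of $v_0$ is divergence free.

\begin{theorem}[LDP with rough, depth-dependent noise]\label{th:intro}
Let $(\phi_n),(\psi_n)$ and their divergences belong to $L^\infty(\Dom;\ell^2)$, and let all these fields be tangent to $\partial\Dom$. Let $q\in[4,\infty)$, and assume that
\[
(\phi_n^1),(\phi_n^2)\text{ are $\tfrac2q$-H\"older in $z$ with values in $\ell^2$, uniformly on $\Tor^2$,}
\]
\[
v_0\in L^4(\Dom)\cap L^q(\Tor^2;L^2(-h,0)),\qquad\theta_0\in L^2(\Dom).
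\]
Then the skeleton equation has a unique weak solution for each control. For It\^o and for Stratonovich noise, weak solutions of \eqref{eq:PE}--\eqref{eq:BC} exist for small $\eps$, and every family of them satisfies the LDP on $C([0,T];L^2)\cap L^2(0,T;H^1)$ with rate function $I$.
\end{theorem}

The condition on $v_0$ holds if $v_0\in L^q$. It holds for all $q<\infty$ if $v_0\in H^1+L^\infty$, and then any positive H\"older exponent suffices. The exponent $2/q$ cannot be lowered.

\begin{theorem}[Sharpness]\label{th:sharp}
Let $q\in[4,\infty)$ and $0<\gamma<2/q$, and take $\theta_0=0$, $\psi_n=0$. There are $v_0\in L^q(\Dom)$ and shear fields $\phi_n=(\phi_n^1(z),0,0)$ with $(\phi_n)\in C^\gamma(\overline\Dom;\ell^2)$ for which the following holds. For It\^o and for Stratonovich noise, there are weak solutions $X^\eps$ and an open set $U\subset C([0,T];L^2)\cap L^2(0,T;H^1)$ with
\[
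\inf_UI<\infty\qquad\text{and}\qquad\PP(X^\eps\in U)=0\quad\text{for all small }\eps>0 .
\]
Moreover, for some control the skeleton equation has more than one weak solution.
\end{theorem}

The hypotheses of \cite[Th.\ 1.1]{AT} imply those of Theorem \ref{th:intro}. Under their hypotheses, Agresti and Theewis obtain the finer topology $C([0,T];H^1)\cap L^2(0,T;H^2)$ for $v$. Our solutions do not belong to that space in general, and we do not reprove their statement. We also omit the lower-order terms treated in \cite{AT}, and we do not claim uniqueness for \eqref{eq:PE}.

\subsection{Related literature}
Earlier LDPs for the 3D primitive equations are \cite{DZZ,S}, and jump noise is treated in \cite{SLS}. These works concern strong solutions. The abstract LDPs of Theewis \cite{T} and of Theewis and Veraar \cite{TV} assume that the stochastic equation is globally well posed. For rough noise, Agresti \cite{A} proved such a well-posedness result for a class of coefficients with H\"older exponent above $1/2$ and data in anisotropic Besov spaces.

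For the deterministic equations, uniqueness classes for weak solutions are given in \cite{LT,BI}. Non-unique Leray--Hopf solutions were recently constructed in \cite{N1,N2}. Those of \cite{N2} are bounded in weak $L^4$, which explains the restriction $q\ge4$. We claim no novelty for the threshold $L^4$ of the uncontrolled equation, and these results are not used below. The threshold $\gamma=2/q$ is caused by the control and has no counterpart there.

\subsection{Strategy and novelties}
Two difficulties have to be overcome:
\begin{itemize}
\item the stochastic equation is not known to be well posed;
\item a rough control couples high and low vertical frequencies.
\end{itemize}

For the first, we replace the weak convergence approach by a change of measure. This reduces the LDP to an energy equality and to uniqueness for the skeleton equation. Such entropy arguments are known: see \cite{Le}, and \cite{GHW,CD} for fluid models. The energy equality follows from a renormalization as in \cite{LBL}.

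The second difficulty is the core of the paper. The following heuristic explains the exponent. An $L^q$ datum can contain an oscillation of vertical frequency $N$ and amplitude $N^{2/q}$ in a column of width $1/N$. A perturbation of size one in this column, slowly varying in $z$, has vertical velocity of size $N$. In time $N^{-2}$ it shifts the oscillation by a wavelength, which changes $v$ by $N^{2/q}$. A control of unit cost converts a fraction $N^{-\gamma}$ of this change back to low vertical frequencies. The total gain is $N^{2/q-\gamma}$.

To prove uniqueness for $\gamma=2/q$, we estimate the difference of two solutions in the spaces $L^p(\Tor^2;H^{-s})$. A negative vertical norm was used for the 2D equations by Li, Liu, Titi and Wang \cite{LLTW}. Our main tool is Lemma \ref{lem:neg}, which bounds the dissipation of one solution weighted by the energy density of another. A vertical paraproduct gives the endpoint. For $\gamma<2/q$ we chain the amplification through infinitely many scales, and obtain a skeleton solution that breaks a symmetry of the datum and the noise. Deriving non-uniqueness from an instability near $t=0$ is an idea of \cite{JS}; see also \cite{ABC}.

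\section{Preliminaries, assumptions and main result}

\subsection{Notation}
Let $\Tor^2=(\R/2\pi\Z)^2$, $\Tor_h=\R/2h\Z$ and $\Tor^3=\Tor^2\times\Tor_h$, with points $(x_\h,z)$. We extend $\theta$ and the horizontal components of vector fields evenly in $z$ to $\Tor^3$, and vertical components oddly. We write $L^aL^b=L^a_tL^b(\Tor^3)$ and $\dv(f\otimes b)=\sum_j\partial_j(b^jf)$. The vertical norms
\[
|f|_s=\|f(t,x_\h,\cdot)\|_{H^s(\Tor_h)},\qquad|f|_{L^p}=\|f(t,x_\h,\cdot)\|_{L^p(\Tor_h)}
\]
are functions of $(t,x_\h)$. For such functions, $\|\cdot\|_{a,b}$ is the norm of $L^a_tL^b(\Tor^2)$, and $\|\cdot\|_a=\|\cdot\|_{a,a}$. The Gagliardo--Nirenberg inequality on $\Tor^2$ and the bound $|f|_{L^\infty}^2\lesssim|f|_0|f|_1$ give
\begin{equation}\label{eq:GN}
\big\||f|_0\big\|_{a,b}+\big\||f|_{L^\infty}\big\|_{8/3}\lesssim\|f\|_{L^\infty L^2}+\|\nabla f\|_{L^2L^2}\qquad\text{if }\tfrac1a+\tfrac1b\ge\tfrac12,\ b<\infty .
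\end{equation}

Let $\hq f=\nabla_\h\Delta_\h^{-1}\dv_\h\bar f$, where $\bar f$ is the vertical mean, and let $\hp=1-\hq$ be the hydrostatic Helmholtz projection. These operators act on matrices by columns and commute with derivatives. They are bounded on $L^p(\Tor^3)$ and on $L^p(\Tor^2;H^s)$ for $1<p<\infty$. Put
\[
H=\{(v,\theta)\in L^2(\Tor^3)\text{ even in }z:\hq v=0\},\quad V=H\cap H^1,\quad\EE=C([0,T];H)\cap L^2(0,T;V).
\]
We set $w(v)=-\int_{-h}^z\dv_\h v$ and $u(v)=(v,w(v))$, and $\mathcal I\theta$ is the even extension of $\int_{-h}^z\theta$. After reflection, the Robin condition becomes the source $-2\alpha\theta\delta_0$, where $\delta_0$ is the Dirac mass at $z=0$. If $\varsigma$ is a sawtooth function with $\varsigma'=\delta_0-\frac1{2h}$, then
\begin{equation}\label{eq:robin}
\theta\delta_0=\partial_z(\varsigma\theta)-\varsigma\partial_z\theta+\tfrac1{2h}\theta .
\end{equation}

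\subsection{Reformulation and solution notion}
The first hypothesis of Theorem \ref{th:intro} means the following. It is in force from now on.

\begin{assumption}\label{ass:basic}
The extended fields $(\phi_n),(\psi_n)$ and their distributional divergences belong to $L^\infty(\Tor^3;\ell^2)$, and $X_0=(v_0,\theta_0)\in H$.
\end{assumption}

For $X=(v,\theta)\in V$ and $u=u(v)$, define
\begin{align*}
\mathcal N(X)&=(\hp[u\cdot\nabla v],\,u\cdot\nabla\theta),&FX&=(\hp\nabla_\h\mathcal I\theta,\,-2\alpha\theta\delta_0),\\
B_nX&=(\hp[\phi_n\cdot\nabla v],\,\psi_n\cdot\nabla\theta),&C_nX&=(\hp[v\dv\phi_n],\,\theta\dv\psi_n).
\end{align*}
The formal adjoint of $B_n$ is $B_n^*=-B_n-C_n$. The It\^o--Stratonovich correction $L=\frac12\sum_nB_n^2$ is the bounded operator $V\to V^*\subset H^{-1}$ given by $\langle LX,Y\rangle=\frac12\sum_n(B_nX,B_n^*Y)_H$. We have
\begin{equation}\label{eq:ops}
\sum_n\big(\|B_nX\|_{H^{-1}}^2+\|C_nX\|_H^2\big)\lesssim\|X\|_H^2,\qquad|\langle FX,Y\rangle|^2\lesssim\|X\|_H\|X\|_V\|Y\|_H\|Y\|_V .
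\end{equation}
Let $\iota=0$ for It\^o noise and $\iota=1$ for Stratonovich noise, and consider
\begin{equation}\label{eq:abs}
\dd X=\Big[\Delta X-\mathcal N(X)+FX+\sum_n\varphi_nB_nX+\iota\eps LX\Big]\dd t+\sqrt\eps\sum_nB_nX\dd\beta^n,\qquad X(0)=X_0 .
\end{equation}
For $\varphi=0$ this is \eqref{eq:PE}--\eqref{eq:BC}, and for $\eps=0$ it is the skeleton equation.

\begin{definition}[Weak solutions]
A weak solution of \eqref{eq:abs} consists of a filtered probability space satisfying the usual conditions, independent Brownian motions $\beta^n$ for this filtration, and a progressive process $X$ such that the following holds a.s. The path $X$ is weakly continuous in $H$, it belongs to $L^2(0,T;V)$, and the integrated form of \eqref{eq:abs} holds in distributions for all $t$. The control is progressive and a.s.\ in $L^2(0,T;\ell^2)$. For deterministic $\varphi$, we denote by $\mathcal S(\varphi)$ the set of deterministic weak solutions with $\eps=0$.
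\end{definition}

\subsection{Energy equality and existence}
No energy inequality is needed in this definition, because of the following chain rule. In it, all processes are progressive and the integrability conditions hold a.s.

\begin{lemma}\label{lem:chain}
Let $u\in L^2L^2$ be divergence free. Let $f\in L^2(0,T;H^1)$ be weakly continuous in $L^2$, with
\[
\dd f+u\cdot\nabla f\dd t=(\dv a+c)\dd t+\textstyle\sum_ng_n\dd\beta^n,\qquad a,\ \|(g_n)\|_{\ell^2}\in L^2L^2,\quad c\in L^1L^1 .
\]
If $\Phi\in C^2$ has bounded first and second derivatives and $\zeta\in C^\infty(\Tor^3)$, then
\begin{align*}
\dd\!\int\zeta\Phi(f)={}&\int\Big[\Phi(f)u\cdot\nabla\zeta-a:\nabla(\zeta\Phi'(f))+\zeta\Phi'(f)c+\tfrac\zeta2\sum_n\Phi''(f)(g_n,g_n)\Big]\dd t\\
&+\sum_n\int\zeta\Phi'(f)g_n\dd\beta^n .
\end{align*}
\end{lemma}

\begin{proof}
Apply It\^o's formula to spatial mollifications $f_k$ of $f$. Since $u\cdot\nabla f$ and $c$ lie in $L^1L^1$, their mollifications converge there. The functions $\Phi'(f_k)$ are uniformly bounded and converge in $L^2(0,T;H^1)$, and the $\Phi''(f_k)$ converge boundedly in measure. So every term converges, the stochastic integral uniformly in probability. Finally, $\Phi'(f)\,u\cdot\nabla f=\dv(\Phi(f)u)$.
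\end{proof}

For $p>1$ we approximate $|y|^p$ by $\Phi_{p,k}(y)=\chi(|y|)$, where $\chi(0)=\chi'(0)=0$ and $\chi''(\sigma)=p(p-1)e^{-\sigma/k}\sigma^{p-2}$. If $p<2$, we replace $\sigma^{p-2}$ by $(\sigma+1/k)^{p-2}$. These functions are convex and admissible in Lemma \ref{lem:chain}. As $k\to\infty$, their values, the moduli of their gradients and their Hessians increase to those of $|y|^p$ for $y\ne0$.

Put $Q(X)=\sum_n\|B_nX\|_H^2+2\iota\langle LX,X\rangle$, and fix $\eps_0>0$ such that $\eps_0|Q(X)|\le\|X\|_V^2$ on $V$.

\begin{lemma}\label{lem:energy}
Every weak solution has a.s.\ paths in $\EE$ and satisfies, for all $t$,
\begin{equation}\label{eq:energy}
\begin{aligned}
\|X(t)\|_H^2+2\int_0^t\|\nabla X\|_{L^2}^2\dd s=\|X_0\|_H^2&+\int_0^t\Big[2\langle FX,X\rangle-\sum_n\varphi_n(C_nX,X)_H\Big]\dd s\\
&+\eps\int_0^tQ(X)\dd s-\sqrt\eps\sum_n\int_0^t(C_nX,X)_H\dd\beta^n .
\end{aligned}
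\end{equation}
Weak solutions exist for $\varphi=0$ and $\eps\le\eps_0$, and $\mathcal S(\varphi)\neq\varnothing$ for every $\varphi$.
\end{lemma}

\begin{proof}
We have $\hq[u\cdot\nabla v]=\dv_\h\hq(v\otimes v)$, and $\hq(v\otimes v)\in L^2L^2$ because $\||v|_0\|_4<\infty$. Hence Lemma \ref{lem:chain} applies to $X$, with $c\in L^1L^2$. Take $\zeta=1$ and $\Phi=\Phi_{2,k}$. Dominated convergence gives \eqref{eq:energy}. So $\|X\|_H$ is continuous, and $X\in\EE$.

Existence follows from the usual Galerkin scheme \cite{FG,BM}, with Fourier truncations. By \eqref{eq:energy} and \eqref{eq:ops}, the approximations are bounded in $L^2(\Omega;\EE)$. Their drifts are bounded in probability in $L^2(0,T;H^{-3})$, and their martingale parts in $C^{1/3}([0,T];H^{-1})$. The laws are therefore tight for strong convergence in $L^2(0,T;H)\cap C([0,T];H^{-3})$ together with weak convergence in $L^2(0,T;V)$. After a Jakubowski--Skorokhod representation one can pass to the limit. Indeed, the only nonlinear term is the divergence of $X\otimes u(v)$, a product of a strongly and a weakly convergent factor. For $\eps=0$ the same argument is deterministic.
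\end{proof}

\subsection{Main result}
\begin{assumption}\label{ass:q}
For some $q\in[4,\infty)$ and $M>0$, we have $v_0\in Y_q:=L^4(\Tor^3)\cap L^q(\Tor^2;L^2)$ and
\[
\big\|(\phi_n^j(x_\h,z)-\phi_n^j(x_\h,z'))_n\big\|_{\ell^2}\le M|z-z'|^{2/q}\qquad\text{for $j=1,2$, a.e.\ $x_\h$ and all $z,z'$.}
\]
\end{assumption}

Together with Lemma \ref{lem:energy}, the next result contains Theorem \ref{th:intro}.

\begin{theorem}\label{th:main}
Let Assumption \ref{ass:basic} hold. For each $\eps\in(0,\eps_0]$, let $X^\eps$ be any weak solution of \eqref{eq:abs} with $\varphi=0$.
\begin{enumerate}
\item[(a)] $I$ has compact sublevel sets in $\EE$, and $\limsup_{\eps\downarrow0}\eps\log\PP(X^\eps\in\mathsf F)\le-\inf_{\mathsf F}I$ for all closed $\mathsf F\subset\EE$.
\item[(b)] If Assumption \ref{ass:q} also holds, then each $\mathcal S(\varphi)$ has exactly one element, and $\liminf_{\eps\downarrow0}\eps\log\PP(X^\eps\in U)\ge-\inf_UI$ for all open $U\subset\EE$.
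\end{enumerate}
\end{theorem}

\section{Proof of the LDP}

Call a deterministic pair $(X,\varphi)\in\EE\times L^2(0,T;\ell^2)$ a \emph{$\delta$-solution} if two conditions hold for $\eps=0$: the integrated form of \eqref{eq:abs} holds up to an error at most $\delta$ in $C([0,T];H^{-1})$, and \eqref{eq:energy} holds up to an error at most $\delta$ in $C([0,T])$. We write $\|\varphi\|$ for the norm of $L^2(0,T;\ell^2)$. The next two propositions are proved in Section \ref{sec:skeleton}.

\begin{proposition}\label{prop:compact}
Let $(X_k,\varphi^k)$ be $\delta_k$-solutions with $\delta_k\to0$ and $\sup_k\|\varphi^k\|<\infty$. Then, along a subsequence, $\varphi^k\rightharpoonup\varphi$ and $X_k\to X$ in $\EE$, where $X\in\mathcal S(\varphi)$.
\end{proposition}

\begin{proposition}\label{prop:unique}
Under Assumption \ref{ass:q}, $\mathcal S(\varphi)$ has exactly one element for every $\varphi$.
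\end{proposition}

The third is proved in Section \ref{sec:controlled}.

\begin{proposition}\label{prop:controlled}
Let $X^\eps$ be weak solutions of \eqref{eq:abs} with controls $\varphi^\eps$, under probability measures $\QQ_\eps$. For all $R,\delta>0$,
\[
\lim_{\eps\downarrow0}\QQ_\eps\big(\|\varphi^\eps\|\le R\text{ and $(X^\eps,\varphi^\eps)$ is not a $\delta$-solution}\big)=0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:energy}, skeleton solutions are $0$-solutions. So Proposition \ref{prop:compact} shows that the sublevel sets of $I$ are compact.

\emph{Upper bound.} Let $a>0$, and suppose that the events $A=\{X^\eps\in\mathsf F\}$ satisfy $\PP(A)\ge e^{-a/\eps}$ along a sequence $\eps\downarrow0$. We must show that $\inf_{\mathsf F}I\le a$. Let $\QQ_\eps=\PP(\,\cdot\,|A)$, and let $Z$ be its density martingale, which is bounded. The Kunita--Watanabe decomposition gives $\dd\langle Z,\beta^n\rangle=k_n\dd t$ with $\E\|k\|^2<\infty$. Put $\lambda=\mathbf 1_{\{Z_->0\}}k/Z_-$. Under $\QQ_\eps$ we have $\inf_tZ_t>0$ a.s., and hence $\|\lambda\|<\infty$ a.s. By the theorems of Girsanov and L\'evy, the processes $\beta^n-\int_0^\cdot\lambda_n\dd s$ are independent $\QQ_\eps$-Brownian motions. Thus $X^\eps$ solves \eqref{eq:abs} under $\QQ_\eps$ with control $\varphi^\eps=\sqrt\eps\lambda$.

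For $\lambda^m=\lambda\mathbf 1_{\{\|\lambda(t)\|_{\ell^2}\le m\}}$, Jensen's inequality gives
\[
1=\E\exp\Big(\int_0^T\lambda^m\cdot\dd\beta-\tfrac12\|\lambda^m\|^2\Big)\ge\PP(A)\exp\big(\tfrac12\E_{\QQ_\eps}\|\lambda^m\|^2\big).
\]
Letting $m\to\infty$, we get $\frac12\E_{\QQ_\eps}\|\varphi^\eps\|^2\le a$. So for $a'>a$, the event $\{\frac12\|\varphi^\eps\|^2\le a'\}$ has $\QQ_\eps$-probability at least $1-a/a'$. By Proposition \ref{prop:controlled}, for every $\delta>0$ there is a $\delta$-solution $(X,\varphi)$ with $X\in\mathsf F$ and $\frac12\|\varphi\|^2\le a'$. As $\mathsf F$ is closed, Proposition \ref{prop:compact} yields $\inf_{\mathsf F}I\le a'$.

\emph{Lower bound.} Let $X\in U\cap\mathcal S(\varphi)$. Let $\QQ_\eps$ be the Girsanov measure under which the processes $\tilde\beta^n=\beta^n-\eps^{-1/2}\int_0^\cdot\varphi_n\dd s$ are Brownian motions. By Propositions \ref{prop:compact} and \ref{prop:unique}, all $\delta$-solutions with control $\varphi$ lie in $U$ when $\delta$ is small. Hence $\QQ_\eps(X^\eps\in U)\to1$ by Proposition \ref{prop:controlled}. For small $\eps$, this gives
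\[
\PP(X^\eps\in U)\ge e^{-\|\varphi\|^2/(2\eps)}\,\QQ_\eps\Big(X^\eps\in U,\ \int_0^T\varphi\cdot\dd\tilde\beta\le0\Big)\ge\tfrac14e^{-\|\varphi\|^2/(2\eps)}.\qedhere
\]
\end{proof}

\section{Skeleton equation}\label{sec:skeleton}

\subsection{Compactness}
\begin{proof}[Proof of Proposition \ref{prop:compact}]
The approximate energy equality, \eqref{eq:ops} and Gr\"onwall's lemma bound $X_k$ in $\EE$. Up to errors tending to zero, the $X_k$ are equicontinuous in $H^{-3}$. Along a subsequence, therefore, $\varphi^k\rightharpoonup\varphi$, and $X_k\to X$ in $C([0,T];H^{-3})$ and weakly in $L^2(0,T;V)$. By interpolation, $X_k\to X$ in $L^4(0,T;H)$. Consequently $(X_k,B_n^*Y)_H$, for $Y\in V$, and $(C_nX_k,X_k)_H$ converge in $L^2(0,T;\ell^2)$. By \eqref{eq:ops}, $\langle FX_k,X_k\rangle$ converges in $L^1(0,T)$. The nonlinear term converges as in Lemma \ref{lem:energy}. It follows that $X\in\mathcal S(\varphi)$, and that the right-hand sides of \eqref{eq:energy} converge uniformly in $t$.

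Put $\mathsf q_t(X,Y)=(X(t),Y(t))_H+2\int_0^t(\nabla X,\nabla Y)_{L^2}\dd s$. Since $X$ satisfies \eqref{eq:energy}, we have $\mathsf q_t(X_k,X_k)\to\mathsf q_t(X,X)$ uniformly in $t$. Also $\mathsf q_t(X_k,X)\to\mathsf q_t(X,X)$ uniformly, because $X([0,T])$ is compact in $H$. Hence $\sup_t\mathsf q_t(X_k-X,X_k-X)\to0$.
\end{proof}

\subsection{Linear estimates}
In the rest of this section we work on $(0,\tau)$ with $\tau\le1$, and set $E=C([0,\tau];L^2)\cap L^2(0,\tau;H^1)$. Implicit constants do not depend on $\tau$. The letter $\omega$ denotes varying quantities that tend to $0$ with $\tau$, for a fixed control and fixed skeleton solutions.

We first define a size for energy densities on $[0,\tau]\times\Tor^2$. Call $e$ \emph{regular} if $e>0$ and $e\in W^{1,1}(0,\tau;C^1(\Tor^2))$. For such $e$, put
\[
K(e)=\inf\Big\{\int e(0)+\iint\Big(|k|+\frac{|J|^2+|\nabla_\h e|^2}e\Big):\ \partial_te=k+\dv_\h J\Big\}.
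\]
The functional $K$ is homogeneous of degree one, and it is subadditive because $(J,e)\mapsto|J|^2/e$ is convex. For measurable $e\ge0$, let $[e]$ be the infimum of $\sup_nK(e_n)$ over all regular sequences with $e\le\liminf_ne_n$ a.e. Since $K(e)$ controls $\|\sqrt e\|_{\infty,2}^2+\|\nabla_\h\sqrt e\|_2^2$, \eqref{eq:GN} and Fatou's lemma give
\begin{equation}\label{eq:size}
\|\sqrt e\|_{a,b}^2\lesssim[e]\quad\text{if }\tfrac1a+\tfrac1b\ge\tfrac12,\ b<\infty;\qquad\text{in particular}\quad\|e\|_{\infty,1}+\|e\|_2\lesssim[e].
\end{equation}

In the next two lemmas, $v\in E$ is even in $z$, $\hq v=0$, $u=(v,w)=u(v)$, and $m=|v|_0$.

\begin{lemma}\label{lem:Lp}
Let $a\in L^2L^2$, $c\in L^1L^1$, and let $f\in E$ solve $\partial_tf-\Delta f+u\cdot\nabla f=\dv a+c$ with $f(0)=f_0$. For $1<p<\infty$ put
\[
\mathsf D_p(f)=\|f\|_{L^\infty L^p}^p+\iint_{f\ne0}|f|^{p-2}|\nabla f|^2,\qquad\mathsf I_p(f)=\|f_0\|_{L^p}^p+\iint_{f\ne0}\big(|f|^{p-2}|a|^2+|f|^{p-1}|c|\big).
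\]
\begin{enumerate}
\item[(a)] $\mathsf D_p(f)\lesssim\mathsf I_p(f)$, and $[\,|f|_{L^p}^p]\lesssim(1+\|m\|_8^2)\,\mathsf I_p(f)$ if $\|m\|_8<\infty$.
\item[(b)] For $p\in\{2,4\}$, $\mathsf I_p(f)^{1/p}\lesssim\|f_0\|_{L^p}+\|a\|_{L^2L^p}+\|c\|_{L^1L^p}$.
\end{enumerate}
If the right-hand side in (b) is finite for $p=2$, the equation has a unique solution in $E$.
\end{lemma}

\begin{proof}
Recall that $\nabla f=0$ a.e.\ on $\{f=0\}$. Lemma \ref{lem:chain} with $\zeta=1$ and $\Phi=\Phi_{p,k}$, together with the Cauchy--Schwarz inequality for $\Phi''$, gives
\begin{equation}\label{eq:Phi}
\sup_t\int\Phi(f)+\iint\Phi''(f)(\nabla f,\nabla f)\lesssim\int\Phi(f_0)+\iint_{f\ne0}\big(|\Phi''(f)||a|^2+|\Phi'(f)||c|\big).
\end{equation}
Letting $k\to\infty$ proves the first bound in (a).

Suppose that $\mathsf I_p(f)<\infty$. We may then let $k\to\infty$ in Lemma \ref{lem:chain} with $\zeta=\zeta(x_\h)$, by dominated convergence. For $e=|f|_{L^p}^p$ this gives $\partial_te=k_0+\dv_\h J$, where $\|k_0\|_1\lesssim\mathsf I_p(f)$. With $g=|f|^{p/2}$, the flux satisfies
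\[
|J|+|\nabla_\h e|\lesssim\int_{\Tor_h}\big(g|\nabla g|+|v|g^2+|f|^{p-1}|a|\big)\dd z\le\sqrt e\,\Big(|\nabla g|_0+m|g|_{L^\infty}+\big|\mathbf 1_{f\ne0}|f|^{p/2-1}a\big|_0\Big).
\]
By \eqref{eq:GN}, $\|m|g|_{L^\infty}\|_2^2\lesssim\|m\|_8^2\mathsf D_p(f)$. Mollify $e$, $k_0$ and $J$ in $x_\h$, and add a small constant to $e$. This produces regular approximations of $e$, and by convexity it does not increase the double integral in $K$. This proves (a).

For $p\in\{2,4\}$, scaling shows that $|\Phi'|\lesssim\Phi^{1-1/p}$ and $|\Phi''|\lesssim\Phi^{1-2/p}$, uniformly in $k$. H\"older's and Young's inequalities in \eqref{eq:Phi} then bound $\|f\|_{L^\infty L^p}$ by the right-hand side in (b), and (b) follows. Uniqueness follows from (b). For existence, mollify $u$ and take a weak limit. Continuity in $L^2$ follows as in Lemma \ref{lem:energy}.
\end{proof}

For $p\in(2,\infty)$ define $p^*$ by $\frac1p+\frac1{p^*}=\frac12$. Put $\sN_s(f)=(|f|_{-s}^2+|\nabla f|_{-s}^2)^{1/2}$.

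\begin{lemma}[Weighted dissipation]\label{lem:neg}
Let $s\in[0,1)$, $p\in(2,\infty)$ and $\|m\|_8<\infty$, and let $\tau$ be small. For $f_0\in L^2$, $a,g\in L^2L^2$ and $c\in L^1L^2$, the problem
\[
\partial_tf-\Delta f+\partial_z(wf)=\dv a+c+\partial_zg,\qquad f(0)=f_0,
\]
has a unique solution in $E$, which is bounded by these norms of the data. Suppose that $g=0$ or $\kappa:=\frac s4-\frac1{2p^*}\ge0$, and put
\[
\sB=\big\||f_0|_{-s}\big\|_{L^p(\Tor^2)}+\big\||a|_{-s}\big\|_{2,p}+\big\||c|_{-s}\big\|_{1,p}+\tau^\kappa\|g\|_{L^2L^2}.
\]
Then, for every $e\ge0$ with $[e]<\infty$,
\begin{equation}\label{eq:weighted}
[\,|f|_{-s}^p]\lesssim\sB^p,\qquad\big\|e^{1/p^*}\sN_s(f)\big\|_2\lesssim[e]^{1/p^*}\sB .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_z(wf)=u\cdot\nabla f-\dv_\h(f\otimes v)$, and $\|f\otimes v\|_{L^2L^2}\lesssim\|m\|_8\|f\|_E$ by \eqref{eq:GN}. So the first claim follows from Lemma \ref{lem:Lp} by contraction.

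Mollifying $v,a,c,g,f_0$ in space increases neither $\|m\|_8$ nor $\sB$. The corresponding solutions are smooth in space and absolutely continuous in time. By the Aubin--Lions lemma and uniqueness, they converge to $f$ strongly in $L^2L^2$ and weakly in $L^2(0,\tau;H^1)$. By lower semicontinuity and Fatou's lemma, it suffices to prove \eqref{eq:weighted} for these solutions and for regular $e$, with $K(e)$ in place of $[e]$. We may assume $0<\sB<\infty$.

\emph{Step 1: a local energy identity.} Use Fourier series in $z$, and let $\mu(k)=k\langle k\rangle^{-2s}$, where $\langle k\rangle=(1+k^2)^{1/2}$. Symmetrization gives $(\partial_z(wf),f)_{H^{-s}}=\mathcal B(\partial_zw;f,f)$, where
\[
\mathcal B(y;f,f')=\frac12\sum_{k\ne l}\frac{\mu(k)-\mu(l)}{k-l}\,y_{k-l}\,f_l\cdot\overline{f'_k}
\]
up to normalization. This form is symmetric in $f,f'$. The quotient is $O(\langle k\rangle^{-s}\langle l\rangle^{-s})$. For $|k-l|\le\langle k\rangle/2$ this is the mean value theorem, and otherwise it follows from $|k-l|\gtrsim\langle k\rangle+\langle l\rangle$. Young's convolution inequality and the bound $\|x\|_{\ell^1}^2\lesssim\|x\|_{\ell^2}\|\langle k\rangle x\|_{\ell^2}$ yield
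\[
|\mathcal B(y;f,f')|\lesssim|y|_0\,|f|_{-s}^{1/2}|f|_{1-s}^{1/2}\,|f'|_{-s}.
\]
Since $\partial_zw=-\dv_\h v$,
\[
\mathcal B(\partial_zw;f,f)=\sum_{j=1,2}\big(2\mathcal B(v^j;f,\partial_jf)-\partial_j\mathcal B(v^j;f,f)\big).
\]
Put $G^2=|f|_{-s}^2+\sB^2$ and $N^2=G^2+|\nabla f|_{-s}^2$. Then $|(\partial_zg,f)_{H^{-s}}|\le|g|_0|f|_{1-2s}\le|g|_0G^sN^{1-s}$. Pairing the equation with $f$ in $H^{-s}(\Tor_h)$, we obtain
\begin{equation}\label{eq:local}
\tfrac12(\partial_t-\Delta_\h)G^2+N^2=R+\dv_\h J_0,\qquad|R|\lesssim\mathsf aN+\mathsf c,\quad|J_0|\lesssim\mathsf aG,
\end{equation}
where $\mathsf a=m\sqrt{GN}+|a|_{-s}$ and $\mathsf c=G^2+|c|_{-s}G+|g|_0G^sN^{1-s}$.

\emph{Step 2: the source terms.} Let $\se\ge G^p$ be regular, and put
\[
\rho=\se^{2/p^*}=\se^{1-2/p},\qquad K=K(\se),\qquad D=\iint\rho N^2,\qquad S=\iint\rho(\mathsf a^2+\mathsf c).
\]
By H\"older's inequality and \eqref{eq:size},
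\begin{gather*}
\iint\rho\,m^2GN\le D^{1/2}\Big(\iint m^4\se\Big)^{1/2}\lesssim\|m\|_8^2D^{1/2}K^{1/2},\\
\iint\rho\big(G^2+|a|_{-s}^2+|c|_{-s}G\big)\lesssim\tau K+K^{1-2/p}\sB^2+K^{1-1/p}\sB .
\end{gather*}
If $g\ne0$, then $\ell:=1+\frac2{sp^*}\le2$, so $\|\se\|_\ell\lesssim\tau^{1/\ell-1/2}K$. Hence
\[
\iint\rho|g|_0G^sN^{1-s}\le\|g\|_{L^2L^2}D^{\frac{1-s}2}\|\se\|_\ell^{\frac1{p^*}+\frac s2}\lesssim\sB\,(D+K)^{1-1/p}.
\]
Given $\delta>0$, we conclude that for small $\tau$,
\begin{equation}\label{eq:S}
S\le\delta(D+K)+C_\delta\sB^p .
\end{equation}

\emph{Step 3: the choice $\se=G^p$.} Multiplying \eqref{eq:local} by $\rho=G^{p-2}$ gives
\[
\tfrac1p\partial_t\se=\dv_\h\big(\tfrac1p\nabla_\h\se+\rho J_0\big)-\rho N^2-(p-2)\rho|\nabla_\h G|^2+\rho R-\nabla_\h\rho\cdot J_0 .
\]
Note that $|\nabla_\h G|\le N$. Integrating, we get $D\lesssim\sB^p+S$. Using the same identity in the definition of $K$, we get $K\lesssim\sB^p+D+S$. By \eqref{eq:S}, $K(G^p)\lesssim\sB^p$. This is the first bound in \eqref{eq:weighted}.

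\emph{Step 4: general weights.} By homogeneity assume $K(e)=\sB^p$, and take $\se=e+G^p$. Then $K\lesssim\sB^p$. Write $\partial_t\se=k+\dv_\h J$ with a decomposition of cost at most $2K$. The function $\zeta=\se^{-2/p}G^2$ satisfies
\[
0\le\zeta\le1,\qquad|\nabla_\h\zeta|\lesssim\frac{|\nabla_\h\se|}\se+\frac{\sqrt\rho\,N}{\sqrt\se}.
\]
Therefore
\[
\iint G^2\partial_t\rho=\frac2{p^*}\iint(k\zeta-J\cdot\nabla_\h\zeta)\lesssim K+\sqrt{KD}.
\]
Also $G|\nabla_\h\rho|\lesssim\sqrt\rho\,|\nabla_\h\se|/\sqrt\se$. Multiplying \eqref{eq:local} by $\rho$ and integrating by parts, we find
\[
D\lesssim K+\sqrt{KD}+\iint G|\nabla_\h\rho|(N+\mathsf a)+\iint\rho(\mathsf aN+\mathsf c)\lesssim K+S+\sqrt{(K+S)D}.
\]
So $D\lesssim K+S$, and \eqref{eq:S} gives $D\lesssim\sB^p=K(e)^{2/p^*}\sB^2$.
\end{proof}

\begin{remark}[Absorbing small linear terms]\label{rem:absorb}
By \eqref{eq:GN} applied to $|f|^2$, Lemma \ref{lem:Lp} with $p=4$ controls $\|f\|_*=\|f\|_{L^\infty L^4}+\||f|_{L^4}\|_8$. By \eqref{eq:size}, Lemma \ref{lem:neg} controls $\|f\|_*=\||f|_{-s}\|_{\infty,p}$. Suppose that $(a,c)=(a_0,c_0)+\mathcal Mf$, where $\mathcal M\colon E\to L^2L^2\times L^1L^2$ is linear with norm at most $\omega$. Suppose also that $\mathcal Mf$ contributes at most $\omega\|f\|_*$ to the right-hand side of Lemma \ref{lem:Lp}(b) for $p=4$, respectively to $\sB$. For small $\tau$, the solution is then unique in $E$, and the Picard iteration converges to it in both norms. So it satisfies the estimates of the lemma with $(a_0,c_0)$ on the right-hand side. No a priori finiteness of $\|f\|_*$ is needed.
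\end{remark}

\subsection{Estimates for weak skeleton solutions}
Let Assumption \ref{ass:q} hold. Fix $\varphi$, and put $b=\sum_n\varphi_n\phi_n$ and $b'=\sum_n\varphi_n\psi_n$. These fields, their divergences, and the vertical $C^{2/q}$-norms of $b^1,b^2$ are bounded by $C\|\varphi(t)\|_{\ell^2}$, and $\|\varphi\|_{L^2(0,\tau;\ell^2)}\le\omega$. We write $\mathrm{Id}$ for the horizontal identity matrix.

\begin{lemma}\label{lem:apriori}
Let $(v,\theta)\in\mathcal S(\varphi)$. Then $v(t)\in Y_q$ for all $t\le T$, and $|v|_{L^4}\in L^8((0,T)\times\Tor^2)$. For small $\tau$, the sizes $[\,|v|_{L^4}^4]$, $[\,|v|_0^q]$ and $[\,|\theta|_0^2]$ are bounded, and $\|e^{1/4}|\nabla v|_0\|_2<\infty$ whenever $[e]<\infty$.
\end{lemma}

\begin{proof}
The function $f=v$ solves the equation of Lemma \ref{lem:Lp} with
\[
a=\hp(\mathcal I\theta\,\mathrm{Id})+\hq(f\otimes v)+\hp(f\otimes b),\qquad c=-\hp(f\dv b).
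\]
Since $|\mathcal I\theta|\lesssim|\theta|_0$, we have $\mathcal I\theta\in L^2L^p$ for all $p<\infty$. Moreover,
\[
\|\hq(f\otimes v)\|_{L^2L^2}\lesssim\big\||v|_0\big\|_4\|f\|_E,\qquad\|\hq(f\otimes v)\|_{L^2L^4}\lesssim\big\||v|_0\big\|_{8/3,8}\big\||f|_{L^4}\big\|_8,
\]
and both norms of $v$ are at most $\omega$ by \eqref{eq:GN}. So Remark \ref{rem:absorb} applies and gives $\mathsf I_4(v)<\infty$. By absolute continuity of the integrals involved, the same $\tau$ works from every starting time. Iterating, we get $|v|^2\in L^\infty L^2\cap L^2(0,T;H^1)$ on $(0,T)$. Hence $|v|_{L^4}\in L^8$. Lemma \ref{lem:Lp}(a) now bounds $[\,|v|_{L^4}^4]$. In view of \eqref{eq:robin}, it also bounds $[\,|\theta|_0^2]$.

Next, $f=v$ solves the equation of Lemma \ref{lem:neg} with $g=0$, the same $c$, and
\[
a=\hp(\mathcal I\theta\,\mathrm{Id}-v\otimes v)+\hp(f\otimes b).
\]
By \eqref{eq:GN} applied to $|v|^2$, we have $\||v\otimes v|_0\|_{2,q}<\infty$. Apply Lemma \ref{lem:neg} and Remark \ref{rem:absorb} with $s=0$. The choice $p=4$ gives the weighted bound. The choice $p=q$ bounds $[\,|v|_0^q]$ and, after iteration, the norm of $v$ in $L^\infty(0,T;Y_q)$. By continuity in $L^2$ and Fatou's lemma, $v(t)\in Y_q$ for every $t$.
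\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Proposition \ref{prop:unique}]
Let $(v_i,\theta_i)\in\mathcal S(\varphi)$ for $i=1,2$, and put $d=v_1-v_2$ and $\vartheta=\theta_1-\theta_2$. By Lemma \ref{lem:apriori}, we can restart at the last time up to which the solutions agree. So it suffices to show that $d=0$ and $\vartheta=0$ on $(0,\tau)$ for small $\tau$. Constants may now depend on the two solutions.

Let $r=q^*$ and $p=q/(q-1)\le4/3$. Fix $s\in(\frac2q,\frac12)$ if $q>4$, and $s=\frac34$ if $q=4$. Since $w(d)$ is odd and $\partial_zw(d)=-\dv_\h d$, we have $|u(d)|_{1-s}\lesssim\sN_s(d)$. By Sobolev embedding,
\begin{equation}\label{eq:ud}
|u(d)|_{L^r}\lesssim\sN_s(d),\qquad\text{and}\qquad|u(d)|_{L^\infty}\lesssim\sN_s(d)\ \text{ if }q>4 .
\end{equation}
Put $\Xi=v_1\otimes d+d\otimes v_2$. The differences solve
\begin{align}
(\partial_t-\Delta+u(v_2)\cdot\nabla)d&=-\dv(v_1\otimes u(d))+\dv_\h\hq\,\Xi+\hp[\nabla_\h\mathcal I\vartheta+b\cdot\nabla d],\label{eq:d}\\
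(\partial_t-\Delta+u(v_2)\cdot\nabla)\vartheta&=-u(d)\cdot\nabla\theta_1+b'\cdot\nabla\vartheta-2\alpha\vartheta\delta_0 .\label{eq:th}
\end{align}
By \eqref{eq:robin}, equation \eqref{eq:th} has the form required in Lemma \ref{lem:Lp}, with
\begin{equation}\label{eq:ac}
|a|\lesssim|\vartheta|,\qquad|c|\lesssim|\vartheta|+(1+\|\varphi(t)\|_{\ell^2})|\nabla\vartheta|+|u(d)||\nabla\theta_1| .
\end{equation}
We will show that the following two quantities vanish:
\[
P=\|d\|_E+\|v_1\otimes u(d)\|_{L^2L^2},\qquad\Theta=\mathsf I_p(\vartheta)^{1/p}.
\]

\emph{Step 1: $P$ and $\Theta$ are finite.} Since $|\vartheta|^{2p-2}\le1+|\theta_1|+|\theta_2|$, it suffices to check that $|u(d)|^2(|v_1|^2+|\theta_1|+|\theta_2|)$ is integrable. For the horizontal part of $u(d)$, this follows from $v_i\in L^\infty L^4$. For the vertical part, use $|w(d)|\lesssim|\nabla v_1|_0+|\nabla v_2|_0$ and Lemma \ref{lem:apriori} with $e=|v_1|_{L^4}^4$ and $e=|\theta_i|_0^2$.

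\emph{Step 2: the terms $\Xi$ and $\mathcal I\vartheta$.} By \eqref{eq:GN} and the embedding $L^{4/3}(\Tor_h)\subset H^{-1/4}(\Tor_h)$,
\[
\big\||\Xi|_0\big\|_2\lesssim\sum_i\big\||v_i|_0\big\|_8\big\||d|_{L^\infty}\big\|_{8/3}\le\omega P,\qquad\big\||\Xi|_{-1/4}\big\|_{2,4}\lesssim\sum_i\big\||v_i|_{L^4}\big\|_8\big\||d|_0\big\|_{8/3,8}\le\omega P .
\]
We interpolate these bounds with parameter $4/q$. Next, let $e_\vartheta=|\vartheta|_{L^p}^p$. Then $[e_\vartheta]\lesssim\Theta^p$ by Lemma \ref{lem:Lp}, and $|\mathcal I\vartheta|\lesssim e_\vartheta^{1/p}$. Since $\frac p4+\frac p{2r}=\frac12$, we can apply \eqref{eq:size} with exponents $(4/p,2r/p)$. Altogether,
\begin{equation}\label{eq:sources}
\big\||\Xi|_{-1/q}\big\|_{2,r}\le\omega P,\qquad\big\||\mathcal I\vartheta|_0\big\|_{2,r}\lesssim\Theta .
\end{equation}

\emph{Step 3: the weighted estimate.} We claim that, whenever $[e]<\infty$,
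\begin{equation}\label{eq:key}
\big\|e^{1/q}\sN_s(d)\big\|_2\lesssim[e]^{1/q}(\omega P+\Theta).
\end{equation}
Let $\mathcal Lf=\partial_tf-\Delta f+\partial_z(w(v_2)f)$, $b_\h=(b^1,b^2)$ and $g=b^3d-w(d)v_1$. Then $\|g\|_{L^2L^2}\lesssim P$, and \eqref{eq:d} becomes
\[
\mathcal Ld=\partial_zg+\dv_\h\hp\big[d\otimes b_\h-\Xi+\mathcal I\vartheta\,\mathrm{Id}\big]-\hp(d\dv b).
\]

Let $T_yf=\sum_kS_{k-1}y\,\Delta_kf$ be Bony's paraproduct in the variable $z$. It satisfies $|T_yf|_\sigma\lesssim|y|_{L^\infty}|f|_\sigma$ for every $\sigma\in\R$; see \cite[Ch.\ 2]{BCD}. Since $yf-T_yf=\sum_k(y-S_{k-1}y)\Delta_kf$, for $\|y\|_{C^{2/q}}\le1$ we have
\begin{equation}\label{eq:para}
|yf-T_yf|_0\lesssim\sum_k2^{-2k/q}|\Delta_kf|_0\lesssim\min\big\{|f|_{-1/q},\ |f|_0^{1-\lambda}|f|_{-s}^\lambda\big\},\qquad\lambda=\tfrac2{qs}\in(0,1).
\end{equation}
In particular, multiplication by $y$ is bounded on $H^{-1/q}(\Tor_h)$.

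Write $d=d'+d''$, where $d'\in E$ solves
\[
\mathcal Ld'=\partial_zg+\dv_\h\hp\,T_{b_\h}d',\qquad d'(0)=0,
\]
and $T_{b_\h}d'$ has columns $T_{b^j}d'$. Remark \ref{rem:absorb} absorbs the last term. We apply Lemma \ref{lem:neg} with the index $s$ and two exponents. For the exponent $r_1=2/(1-s)$ we have $\kappa=0$, and for the exponent $r$ we have $\kappa>0$. This gives
\begin{equation}\label{eq:dprime}
\|d'\|_E+\big\||d'|_{-s}\big\|_{\infty,r_1}\lesssim P,\qquad\big\|e^{1/q}\sN_s(d')\big\|_2\le\omega[e]^{1/q}P .
\end{equation}
We have $\frac{1-\lambda}2+\frac\lambda{r_1}=\frac1r$. So by \eqref{eq:para} and \eqref{eq:dprime}, the remainder $\Upsilon=d'\otimes b_\h-T_{b_\h}d'$ satisfies $\||\Upsilon|_0\|_{2,r}\le\omega P$. The second part solves
\[
\mathcal Ld''=\dv_\h\hp\big[d''\otimes b_\h+\Upsilon-\Xi+\mathcal I\vartheta\,\mathrm{Id}\big]-\hp(d\dv b),\qquad d''(0)=0 .
\]
Apply Lemma \ref{lem:neg} with index $1/q$, exponent $r$ and $g=0$. Remark \ref{rem:absorb} absorbs $d''\otimes b_\h$, and $\||d\dv b|_0\|_{1,r}\le\omega\||d|_0\|_{2,r}\le\omega P$. With \eqref{eq:sources}, we obtain
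\[
\big\|e^{1/q}\sN_{1/q}(d'')\big\|_2\lesssim[e]^{1/q}(\omega P+\Theta).
\]
Since $\sN_s\le\sN_{1/q}$, this and \eqref{eq:dprime} prove \eqref{eq:key}.

\emph{Step 4: conclusion.} H\"older's inequality in $z$ and \eqref{eq:ud} give $\big||u(d)||\vartheta|^{p-1}\big|_0\lesssim e_\vartheta^{1/q}\sN_s(d)$. By \eqref{eq:ac}, Lemma \ref{lem:Lp}(a) and \eqref{eq:key},
\[
\Theta^p\le\omega\,\mathsf D_p(\vartheta)+C\|\nabla\theta_1\|_{L^2L^2}\big\|e_\vartheta^{1/q}\sN_s(d)\big\|_2\le\omega\Theta^p+\omega\Theta^{p-1}(P+\Theta).
\]
Hence $\Theta\le\omega P$. Now use \eqref{eq:ud} and \eqref{eq:key} with $e=|v_1|_0^q$ if $q>4$, and with $e=|v_1|_{L^4}^4$ if $q=4$. This gives $\|v_1\otimes u(d)\|_{L^2L^2}\le\omega P$. Finally, Lemma \ref{lem:Lp} with exponent $2$, applied to \eqref{eq:d}, and Step 2 give $\|d\|_E\le\omega P$. Thus $P\le\omega P$. For small $\tau$ we conclude that $P=\Theta=0$, and so $d=0$ and $\vartheta=0$.
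\end{proof}

\section{Controlled stochastic equation}\label{sec:controlled}

\begin{proof}[Proof of Proposition \ref{prop:controlled}]
We may assume $\delta\le1$. By \eqref{eq:ops} and Gr\"onwall's lemma, there is a constant $K_R$ with the following property. If $\|\varphi\|\le R$ and \eqref{eq:energy} with $\eps=0$ holds on $[0,t]$ up to an error at most $1$, then the $\EE$-norm of $X$ on $[0,t]$ is at most $K_R$.

Let $\sigma$ be the first time at which this norm of $X^\eps$ reaches $K_R+1$, and put $\sigma=T$ if it never does. By Lemma \ref{lem:energy}, the two errors in the definition of a $\delta$-solution are
\[
\iota\eps\int_0^tLX^\eps\dd s+\sqrt\eps\sum_n\int_0^tB_nX^\eps\dd\beta^n,\qquad\eps\int_0^tQ(X^\eps)\dd s-\sqrt\eps\sum_n\int_0^t(C_nX^\eps,X^\eps)_H\dd\beta^n .
\]
On $[0,\sigma]$, the drifts are $O(\eps)$. By \eqref{eq:ops}, the martingales have quadratic variation $O(\eps)$, in $H^{-1}$ and in $\R$ respectively. By Doob's inequality, both errors are at most $\delta$ on $[0,\sigma]$ with probability tending to one. If this happens and $\|\varphi^\eps\|\le R$, then $\sigma=T$ by the choice of $K_R$.
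\end{proof}

\section{Failure of the LDP below the threshold}

This section proves Theorem \ref{th:sharp}. We take $h=\pi$. For other depths, rescaling $z$ only puts a constant in front of $\partial_z^2$, and the proof is the same with that constant inserted in the vertical heat kernel.

Let $\sR$ be the reflection $x_2\mapsto-x_2$. It acts on scalars by composition, and on vectors it also changes the sign of the second component. We construct an $\sR$-invariant datum and noise, together with a skeleton solution that is not $\sR$-invariant.

\subsection{Data and function spaces}
Fix $\nu\in(\gamma,2/q)$, so that $\nu<1/2$. The parameters are a large integer $\Lambda\ge2$, a small $\delta\in(0,1)$ and a large integer $N_0$, chosen in this order. A further parameter $\Gamma$ will be bounded above and below independently of them. Constants in $\lesssim$ and $O(\cdot)$ do not depend on these parameters. Constants $C_*$ may depend on $\Lambda$ and $\delta$, but not on $N_0$. Put
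\[
N_j=\Lambda^jN_0\quad(j\ge0),\qquad T_0=2N_0^{-2}\le T,\qquad g=\delta^{-1}\mathbf 1_{[1,1+\delta]} .
\]
Let $A(\xi)=\xi_1\xi_2\chi(\xi)$, where $\chi\ge0$ is smooth, radial, nonzero and supported in the unit disc. Let $e_1,e_2$ be the horizontal unit vectors, and index the noise by $j\ge0$. Define
\begin{align*}
a_j&=N_j^{-2}\sum_{\xi\in\Z^2}A(\xi/N_j)e^{-t|\xi|^2+i\xi\cdot x_\h},&v^0&=\sum_jN_j^\nu a_j\,e^{-N_j^2t}\cos(N_jz)\,e_2,\\
\phi_j&=N_j^{-\gamma}\sin z\,\sin(N_jz)\,e_1,&\varphi_j&=2\Gamma\Lambda^3N_j^{1+\gamma-\nu}e^{N_j^2t}g(N_j^2t).
\end{align*}
The field $v^0$ is real and $\sR$-invariant, has vertical mean zero, and solves the heat equation. The Hausdorff--Young inequality gives $\|a_j(0)\|_{L^q}\lesssim N_j^{-2/q}$, so $v_0:=v^0(0)\in L^q$. We have $(\phi_j)\in C^\gamma(\ell^2)$, since $\sum_jN_j^{-2\gamma}\min\{1,N_j\ell\}^2\lesssim\ell^{2\gamma}$ for $\ell>0$. Finally,
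\[
\|\varphi\|^2\le C_*\sum_jN_j^{2(\gamma-\nu)}<\infty .
\]
In this section, $b=\sum_j\varphi_j\phi_j^1$ is a scalar function of $(t,z)$.

We use Fourier norms as in \cite{LJS}, with the exponential weight of \cite{LR}. Let $\sA^\sigma$ be the space of functions $\sum_ky_ke^{ikz}$ with norm $\sum_k(1+|k|)^\sigma|y_k|$. The $\varphi_j$ have disjoint supports, so $\|b(t)\|_{\sA^0}\le C_*t^{(\nu-1)/2}$. Write $\langle\xi\rangle=N_0+|\xi|$, and let $\hat f(t,\xi)$ be the horizontal Fourier coefficients of $f$. Let $X_a^\sigma$ be the space of all $f$ such that each $\hat f(\cdot,\xi)$ lies in $C([0,T_0];\sA^\sigma)$ and
\[
\|f\|_{X_a^\sigma}=\sup_{t\le T_0,\ \xi\in\Z^2}\langle\xi\rangle^ae^{\sqrt t|\xi|}\|\hat f(t,\xi)\|_{\sA^\sigma}<\infty .
\]
Put $X_a=X_a^0$. Let $\D f(t)=\int_0^te^{(t-s)\Delta}f(s)\dd s$, and define $\D_\h$ in the same way with $\Delta_\h$. Let $\partial_z^{-1}$ be the multiplier $\mathbf 1_{k\ne0}/(ik)$. We have
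\begin{equation}\label{eq:bil}
\begin{gathered}
\|ff'\|_{X_{a+a'-2}}\lesssim\|f\|_{X_a}\|f'\|_{X_{a'}}\qquad(a,a'<2<a+a'),\\
\|\D f\|_{X^\sigma_{a+2-\sigma}}\lesssim\|f\|_{X_a}\quad(0\le\sigma\le1),\qquad\|\D(bf)\|_{X_{a+1+\nu}}\le C_*\|f\|_{X_a}.
\end{gathered}
\end{equation}
The first bound follows from $\sum_\eta\langle\eta\rangle^{-a}\langle\xi-\eta\rangle^{-a'}\lesssim\langle\xi\rangle^{2-a-a'}$. The other two follow from
\begin{equation}\label{eq:gevrey}
(\sqrt t-\sqrt s)|\xi|\le\tfrac12+\tfrac12(t-s)|\xi|^2
\end{equation}
and the bound $\int_0^te^{-(t-s)|\xi|^2/2}\big((t-s)^{-c}+s^{-c}\big)\dd s\lesssim\langle\xi\rangle^{2c-2}$, valid for $0\le c\le\frac12$ and $t\le T_0$. Note also that $\|v^0\|_{X_{2-\nu}}\lesssim1$, and that the embedding $X^\sigma_{a+c}\subset X_a^\sigma$ has norm at most $N_0^{-c}$ for $c>0$.

Let $\sA$ and $\mathcal W$ be the subspaces of $\sA^{1/4}$ and $X_1^{1/4}$ consisting of the functions that are odd in $z$.

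\subsection{The linearized problem}
The response of the vertical velocity to itself is described by the operator
\[
\T w=\partial_z^{-1}\partial_1\dv_\h\D\big(b\,\partial_z\D(wv^0)\big).
\]
All operators below commute with $\sR$. We say that an operator has property $(P_C)$ if it has a right inverse of norm at most $C$ that commutes with $\sR$, and its kernel contains some $x\ne0$ with $\sR x=-x$. We use two facts, in which $\mathcal G$ denotes the given right inverse.
\begin{enumerate}
\item[(i)] If $\mathcal L$ has $(P_C)$ and $\|\mathcal M\|\le\frac1{4C}$, then $\mathcal L+\mathcal M$ has $(P_{2C})$. Indeed, take $\mathcal G'=\mathcal G(1+\mathcal M\mathcal G)^{-1}$ and the kernel element $x-\mathcal G'\mathcal Mx$.
\item[(ii)] If $1-\K\A$ has $(P_C)$, then $1-\A\K$ has $(P_{C'})$ with $C'=1+C\|\A\|\|\K\|$. Indeed, take $1+\A\mathcal G\K$ and the kernel element $\A x$.
\end{enumerate}

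\begin{proposition}\label{prop:linear}
There are $\Gamma,\Lambda,\delta$ and $C_*$ such that $1-\T$ has $(P_{C_*})$ on $\mathcal W$ for all large $N_0$.
\end{proposition}

\begin{proof}
We work over $\mathbb C$. Since $\T$ is real, the real statement follows by taking real and imaginary parts. Let $\ZZ y=\partial_z^{-1}(y\sin z)$. We first study the model operator
\[
\T_0w=-\Gamma\Lambda^3\,\ZZ\,\partial_1\partial_2\D_\h\sum_jN_j^2\,g(N_j^2t)\,\D_\h(wa_j).
\]

\emph{Step 1: factorization.} Let $\Sigma$ be the space of maps $\sigma\colon[1,1+\delta]\times\R^2\to\sA$ that are continuous together with $\nabla_\xi\sigma$, with norm
\[
\|\sigma\|=\sup_t\|\sigma(t)\|,\qquad\|\sigma(t)\|=\sup_\xi(1+|\xi|)^2e^{\sqrt t|\xi|}\big(\|\sigma(t,\xi)\|_\sA+\|\nabla_\xi\sigma(t,\xi)\|_\sA\big).
\]
On $\Sigma$, let $\sR\sigma(t,\xi)=-\sigma(t,\xi_1,-\xi_2)$. Write $\int\cdot\dd_j\eta$ for $N_j^{-2}\sum_{\eta\in\Z^2/N_j}$, and put $W_j(s,\eta)=N_j\hat w(s/N_j^2,N_j\eta)$. Define
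\begin{gather*}
(\K_jw)(t,\xi)=\int_0^t\!\!\int\mathsf k(t,s,\xi,\eta)W_j(s,\eta)\dd_j\eta\dd s,\qquad\mathsf k=e^{-(t-s)|\xi|^2-s|\xi-\eta|^2}A(\xi-\eta),\\
\widehat{\A_i\sigma}(t/N_i^2,N_i\xi)=\Gamma\Lambda^3N_i^{-1}\xi_1\xi_2\int_0^te^{-(t-s)|\xi|^2}g(s)\,\ZZ\sigma(s,\xi)\dd s .
\end{gather*}
Put $\K w=(\K_jw)_j$ and $\A(\sigma_i)_i=\sum_i\A_i\sigma_i$. A change of variables shows that $\T_0=\A\K$. For $0\le s\le t\le2$,
\begin{equation}\label{eq:kernel}
|\mathsf k|+|\nabla_\xi\mathsf k|\lesssim\mathbf 1_{|\xi-\eta|\le1}\,e^{-\frac34(t-s)|\eta|^2}.
\end{equation}
Moreover, $\|W_j(s,\eta)\|_\sA\le(N_j^{-1}+|\eta|)^{-1}e^{-\sqrt s|\eta|}\|w\|_{\mathcal W}$. With \eqref{eq:gevrey}, these bounds show that $\K\colon\mathcal W\to\ell^\infty(\Sigma)$ has norm $O(1)$. Also
\[
\langle\xi\rangle e^{\sqrt t|\xi|}\big\|\widehat{\A_i\sigma}(t,\xi)\big\|_\sA\le C_*\frac{\langle\xi\rangle}{N_i}\Big(1+\frac{|\xi|}{N_i}\Big)^{-2}\|\sigma\|,
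\]
and the sum of these factors over $i$ is bounded. So $\A\colon\ell^\infty(\Sigma)\to\mathcal W$ has norm at most $C_*$.

\emph{Step 2: the blocks of $\K\A$.} For $w=\A_i\sigma$ and $\rho=\Lambda^{j-i}$,
\begin{equation}\label{eq:Wj}
W_j(s,\eta)=\Gamma\Lambda^3\rho^3\eta_1\eta_2\int_{\rho^2s'\le s}e^{-(s-\rho^2s')|\eta|^2}g(s')\,\ZZ\sigma(s',\rho\eta)\dd s' .
\end{equation}
By \eqref{eq:kernel}, both $\K_j\A_i\sigma(t,\xi)$ and its $\xi$-gradient are bounded by a constant times
\begin{equation}\label{eq:block}
\Lambda^3\rho^3\sup_{|\eta-\xi|\le1}\int_{\rho^2s'\le t}(t-\rho^2s')|\eta|^2e^{-\frac34(t-\rho^2s')|\eta|^2}g(s')\|\sigma(s',\rho\eta)\|_\sA\dd s' .
\end{equation}
For $i<j$ this vanishes. Thus $\K\A=\mathcal V+\mathcal U$, where $\mathcal V$ collects the blocks with $i=j$ and $\mathcal U$ those with $i>j$.

For $i>j$ we have $t-\rho^2s'\ge\frac12$, so \eqref{eq:block} is $O(\Lambda^3\rho^3e^{-|\xi|^2/4}\|\sigma\|)$. For $i=j$, \eqref{eq:block} and \eqref{eq:gevrey} give $\|\K_j\A_j\sigma(t)\|\lesssim\Lambda^3\int_1^tg(s')\|\sigma(s')\|\dd s'$, and $\int g=1$. So the Neumann series of $\mathcal V$ converges. On the range of $\mathcal U$, we can instead use $t-s'\le\delta$ in \eqref{eq:block}, because the Gaussian decay absorbs $|\eta|^2$. Hence
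\begin{equation}\label{eq:V}
\|(1-\mathcal V)^{-1}\|\le e^{O(\Lambda^3)},\qquad\|\mathcal V\mathcal U\|\lesssim\Lambda^3\delta .
\end{equation}

The blocks with $i\ge j+2$ have total norm $O(\Lambda^{-3})$. For $i=j+1$ we have $\rho=1/\Lambda$. In \eqref{eq:Wj}, replace $\sigma(s',\rho\eta)$ by $\sigma(s',0)$, and $\rho^2s'$ by $0$. The bound on $\nabla_\xi\sigma$ and the same Gaussian factor show that this changes the block by $O(\Lambda^{-1})$. Then replace the Riemann sum $\dd_j\eta$ by the integral. The integrand is now smooth with Gaussian bounds, so the error is $O(N_0^{-1})$. We obtain
\begin{equation}\label{eq:U}
\|\mathcal U-\mathcal U_0\|\lesssim\Lambda^{-1}+N_0^{-1},\qquad(\mathcal U_0\sigma)_j=\Gamma\,\Psi\,\ZZ\mu(\sigma_{j+1}),
\end{equation}
where
\[
\mu(\sigma)=\int g(s)\sigma(s,0)\dd s,\qquad\Psi(t,\xi)=\int_0^t\!\!\int_{\R^2}\mathsf k(t,s,\xi,\eta)\,\eta_1\eta_2e^{-s|\eta|^2}\dd\eta\dd s .
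\]
The scalar function $\Psi$ is even in $\xi_2$, and it has Gaussian decay together with its gradient. Moreover,
\[
\Psi(t,0)=\int_0^t\!\!\int_{\R^2}\chi(\eta)\eta_1^2\eta_2^2e^{-2s|\eta|^2}\dd\eta\dd s>0 .
\]
So $\mu(\Psi)$ is bounded above and below, uniformly in $\delta$.

\emph{Step 3: the limit operator.} The operator $\ZZ$ maps $\sA^0$ to $\sA^1$, so it is compact on $\sA$. For $k\ge1$,
\[
\ZZ\sin kz=\frac{\sin(k-1)z}{2(k-1)}-\frac{\sin(k+1)z}{2(k+1)},
\]
where the first term is absent for $k=1$. Hence $\ZZ$ is a nonzero compact skew-adjoint operator on the odd functions in $\dot H^{1/2}$. It therefore has a nonzero eigenvalue, with a smooth eigenfunction. Choose $\Gamma_0>0$ such that $Z=\Gamma_0\ZZ$ has no spectrum on the unit circle and has an eigenpair $Zy_*=\lambda y_*$ with $|\lambda|>1$. Put $\Gamma=\Gamma_0/\mu(\Psi)$.

Consider the operator $(y_j)_j\mapsto(y_j-Zy_{j+1})_j$ on $\ell^\infty(\sA)$, where we let $\sR=-1$. Its kernel contains $(\lambda^{-j}y_*)_j$. Let $\Pi_s$ and $\Pi_u$ be the spectral projections of $Z$ for the inside and the outside of the unit circle. A bounded right inverse is given by
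\[
y_j=\sum_{i\ge0}Z^i\Pi_sf_{j+i}-\sum_{i=1}^jZ^{-i}\Pi_uf_{j-i}.
\]
Apply (ii) to the maps $\sigma\mapsto(\mu(\sigma_j))_j$ and $y\mapsto(\Gamma\Psi\ZZ y_{j+1})_j$. It shows that $1-\mathcal U_0$ has $(P_C)$, with $C$ independent of $\Lambda,\delta,N_0$. Now write
\[
1-\K\A=(1-\mathcal V)\big(1-\mathcal U-(1-\mathcal V)^{-1}\mathcal V\mathcal U\big).
\]
Choose $\Lambda$ large and then $\delta$ small. By \eqref{eq:V}, \eqref{eq:U} and (i), $1-\K\A$ has $(P_{C_*})$ for all large $N_0$. By (ii), so does $1-\T_0$.

\emph{Step 4: comparison of $\T$ and $\T_0$.} By \eqref{eq:bil}, $\T\colon X_1\to X_1^1$ has norm at most $C_*$. The same holds for $\T_0$, by the estimates of Step 1 and the bound $\ZZ\colon\sA^0\to\sA^1$. Let $\Pi$ be the projection onto vertical frequencies $|k|\le n:=N_0^{1/2}$. As operators on $\mathcal W$, $\T$ and $\T_0$ then differ from $\Pi\T\Pi$ and $\Pi\T_0\Pi$ by at most $C_*n^{-1/4}$.

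Expand $b$ and $v^0$ in $\Pi\T\Pi$. An input frequency $k$ is moved to $k\pm N_i\pm N_j\pm1$. For large $N_0$, only the terms with $i=j$ and opposite signs of $N_i,N_j$ survive the projection. In these terms, the factor $\varphi_j$ restricts the inner integral to times $s\le t\le2N_j^{-2}$. There its vertical symbol is
\[
i(k\pm N_j)\,e^{-(t-s)(k\pm N_j)^2-sN_j^2}=\pm iN_je^{-tN_j^2}\big(1+O(n/N_0)\big).
\]
The vertical heat factor in the outer $\D$ is $1+O(n^2/N_0^2)$. If the $O$-terms are dropped, the $j$-th part of $\partial_z\D(wv^0)$ becomes $-N_j^{1+\nu}e^{-N_j^2t}\sin(N_jz)\D_\h(wa_j)e_2$. The projection replaces $\sin^2(N_jz)$ by $\frac12$, and we obtain exactly $\Pi\T_0\Pi$.

The estimates of Step 1 use only the moduli of the Fourier coefficients. So the dropped terms have norm at most $C_*n/N_0$. Thus $\|\T-\T_0\|\to0$ as $N_0\to\infty$, and (i) completes the proof.
\end{proof}

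\subsection{The nonlinear problem}
\begin{proof}[Proof of Theorem \ref{th:sharp}]
We look for $v=v^0+y$ and $w$, with $y\in X_{2-\nu}$ even in $z$ and $w\in\mathcal W$, such that
\begin{equation}\label{eq:mild}
\begin{aligned}
v&=v^0-\partial_z\D(wv)+\hp\D\big[\partial_1(bv)-\dv_\h(v\otimes v)\big],\\
w&=w(v^0)+\dv_\h\D(wv)-\partial_z^{-1}\dv_\h\D\big[\partial_1(bv)-\dv_\h(v\otimes v)\big].
\end{aligned}
\end{equation}
Applying $-\partial_z^{-1}\dv_\h$ to the first line shows that any solution has $w=w(v)$. For $x=(y,w)$, write \eqref{eq:mild} as $\mathcal Lx=\mathcal Q(x)+\mathcal R(x)$, where
\[
\mathcal Lx=\big(y+\partial_z\D(wv^0),\ w+\partial_z^{-1}\partial_1\dv_\h\D(by)\big),\qquad\mathcal Q(x)=\big(-\partial_z\D(wy),\,0\big).
\]
By \eqref{eq:bil}, the linear map $\mathcal L$ and the quadratic map $\mathcal Q$ are bounded uniformly in $N_0$. Eliminating $y$ reduces $\mathcal L$ to $1-\T$. So $\mathcal L$ has $(P_{C_*})$ by Proposition \ref{prop:linear}. Let $\mathcal G$ be its right inverse.

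The remainder $\mathcal R$ consists of six terms. On the unit ball, \eqref{eq:bil} bounds four of them, and their Lipschitz constants, by $C_*$ in the following spaces:
\begin{align*}
\hp\D\partial_1(bv)&\in X_2,&\hp\D\dv_\h(v\otimes v)&\in X_{3-2\nu},\\
\dv_\h\D(wv)&\in X^{1/4}_{7/4-\nu},&\partial_z^{-1}\dv_\h\D\dv_\h(v\otimes v)&\in X^1_{2-2\nu}.
\end{align*}
Since $0<\nu<\frac12$, each gains a negative power of $N_0$ when embedded in $X_{2-\nu}$ or $\mathcal W$. The other two terms do not depend on $x$. Directly from the definition, $\|w(v^0)\|_{\mathcal W}\lesssim N_0^{\nu-3/4}$. All vertical frequencies of $bv^0$ have modulus at least $N_0-1$, because $2\sin(N_jz)\cos(N_jz)=\sin(2N_jz)$. Therefore $\|\partial_z^{-1}\partial_1\dv_\h\D(bv^0)\|_{\mathcal W}\le C_*N_0^{-3/4}$. So $\mathcal R$ and its Lipschitz constant tend to zero on the unit ball as $N_0\to\infty$.

Fix a small $\varrho>0$ independent of $N_0$, and then take $N_0$ large. Choose $x_0\in\ker\mathcal L$ with $\|x_0\|=\varrho$ and $\sR x_0=-x_0$. The map
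\[
x\mapsto x_0+\mathcal G\big(\mathcal Q(x)+\mathcal R(x)\big)
\]
is a contraction of the ball of radius $2\varrho$, and its fixed point $x$ solves \eqref{eq:mild}. The maps $\mathcal G,\mathcal Q,\mathcal R$ commute with $\sR$. If $v$ were $\sR$-invariant, then $x$ would be too, and hence so would $x_0$. This is impossible, so $\sR v\ne v$.

We check that $(v,0)$ is a weak skeleton solution. Since $\sum_\xi\langle\xi\rangle^{2\nu-4}<\infty$, we have $v\in C([0,T_0];L^2)$, and hence $bv\in L^2L^2$. Since also $\int_0^{T_0}e^{-2\sqrt t|\xi|}\dd t\lesssim\langle\xi\rangle^{-2}$, we have $X_{1-\nu}\subset L^2L^2$. So $wv$ and $v\otimes v$ lie in $L^2L^2$. The energy estimate for the heat equation and \eqref{eq:mild} now give $v\in L^2(0,T_0;H^1)$, and \eqref{eq:mild} also gives $\hq v=0$. By Lemma \ref{lem:energy}, we can extend $(v,0)$ to some $X\in\mathcal S(\varphi)$ on $[0,T]$. Then $\sR X$ is a second element of $\mathcal S(\varphi)$.

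Let $U=\{Y:\sR Y\ne Y\}$. This set is open, and $\inf_UI\le I(X)\le\frac12\|\varphi\|^2<\infty$. On the other hand, $X_0$ is $\sR$-invariant and every coefficient of \eqref{eq:abs} commutes with $\sR$. So the Galerkin approximations in Lemma \ref{lem:energy}, taken with symmetric truncations, are $\sR$-invariant. Their limits are weak solutions $X^\eps$ with $\PP(X^\eps\in U)=0$ for all $\eps\in(0,\eps_0]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} A. Agresti, \emph{The primitive equations with rough transport noise: global well-posedness and regularity}, arXiv:2310.01193.
\bibitem{AHHS} A. Agresti, M. Hieber, A. Hussein, M. Saal, \emph{The stochastic primitive equations with transport noise and turbulent pressure}, arXiv:2109.09561.
\bibitem{AT} A. Agresti, E. Theewis, \emph{The large deviation principle for the stochastic 3D primitive equations with transport noise}, arXiv:2512.19541.
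\bibitem{ABC} D. Albritton, E. Bru\'e, M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. 196 (2022).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BI} T. Binz, Y. Iida, \emph{Uniqueness of weak solutions to the primitive equations in some anisotropic spaces}, arXiv:2309.03443.
\bibitem{BM} Z. Brze\'zniak, E. Motyl, \emph{Existence of a martingale solution of the stochastic Navier--Stokes equations in unbounded 2D and 3D domains}, J. Differential Equations 254 (2013).
\bibitem{CT} C. Cao, E. S. Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. 166 (2007).
\bibitem{CD} Y. Chen, J. Du, \emph{Weak martingale solutions and large deviations for a variable-density anisotropic Cahn--Hilliard--Navier--Stokes system}, arXiv:2612.01511.
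\bibitem{DZZ} Z. Dong, J. Zhai, R. Zhang, \emph{Large deviation principles for 3D stochastic primitive equations}, J. Differential Equations 263 (2017).
\bibitem{FG} F. Flandoli, D. Gatarek, \emph{Martingale and stationary solutions for stochastic Navier--Stokes equations}, Probab. Theory Related Fields 102 (1995).
\bibitem{GHW} B. Gess, D. Heydecker, Z. Wu, \emph{Landau--Lifshitz--Navier--Stokes equations: large deviations and relationship to the energy equality}, arXiv:2311.02223.
\bibitem{JS} H. Jia, V. \v Sver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. 268 (2015).
\bibitem{K} R. H. Kraichnan, \emph{Small-scale structure of a scalar field convected by turbulence}, Phys. Fluids 11 (1968).
\bibitem{LBL} C. Le Bris, P.-L. Lions, \emph{Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients}, Comm. Partial Differential Equations 33 (2008).
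\bibitem{LJS} Y. Le Jan, A.-S. Sznitman, \emph{Stochastic cascades and 3-dimensional Navier--Stokes equations}, Probab. Theory Related Fields 109 (1997).
\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier--Stokes Problem}, Chapman \& Hall/CRC, 2002.
\bibitem{Le} C. L\'eonard, \emph{Girsanov theory under a finite entropy condition}, S\'eminaire de Probabilit\'es XLIV, Springer, 2012.
\bibitem{LLTW} J. Li, L. Liu, E. S. Titi, D. Wang, \emph{Uniqueness of Leray--Hopf weak solutions to the two-dimensional viscous primitive equations}, arXiv:2610.11339.
\bibitem{LT} J. Li, E. S. Titi, \emph{Existence and uniqueness of weak solutions to viscous primitive equations for certain class of discontinuous initial data}, arXiv:1512.00700.
\bibitem{LTW} J.-L. Lions, R. Temam, S. Wang, \emph{On the equations of the large-scale ocean}, Nonlinearity 5 (1992).
\bibitem{SLS} Z. Shen, X. Li, C. Sun, \emph{Well-posedness and large deviations for 3D primitive equations with jumps}, arXiv:2611.07274.
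\bibitem{S} J. Slav\'ik, \emph{Large and moderate deviations principles and central limit theorem for the stochastic 3D primitive equations with gradient-dependent noise}, J. Theoret. Probab. 35 (2022).
\bibitem{T} E. Theewis, \emph{Large deviations for stochastic evolution equations beyond the coercive case}, arXiv:2512.19501.
\bibitem{TV} E. Theewis, M. Veraar, \emph{Large deviations for SPDEs in maximal regularity spaces}, arXiv:2612.41178.
\bibitem{N1} \emph{Nonuniqueness of Leray--Hopf weak solutions to the three-dimensional viscous primitive equations}, preprint, arXiv:2612.43105.
\bibitem{N2} \emph{The sharp integrability threshold for the three-dimensional viscous primitive equations. Part I: Non-uniqueness of Leray--Hopf weak solutions}, preprint, arXiv:2612.48869.
\end{thebibliography}

\end{document}
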